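\documentclass{article}
\usepackage{amsthm, amssymb, amsmath, enumerate}

\newcommand{\rand}{\partial}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\nat}{{\mathbb N}}
\newcommand{\GF}{\mathcal G}
\newcommand{\PF}{\mathcal P}
\newcommand{\UF}{\mathcal U}

\theoremstyle{plain}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{Lem}[Tm]{Lemma}
\newtheorem{Prop}[Tm]{Proposition}
\newtheorem{Claim}[Tm]{Claim}
\theoremstyle{definition}
\newtheorem{Exam}[Tm]{Example}

\begin{document}

\title{Spanning trees in hyperbolic graphs:\\ two rays suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every locally finite hyperbolic graph has a rooted spanning tree in which all rays converge and in which each boundary point is the limit of one or two rays from the root. The number two is best possible. Previously, a bound was known only for boundaries of finite Assouad dimension, and it depended on that dimension. We also show that if the ends of the tree are required to map continuously onto the boundary, then the best bound is exactly the topological dimension of the boundary plus one, for every such graph. This answers a question of Hamann.
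\end{abstract}

\section{Introduction}

By a theorem of Halin~\cite{Halin}, every countable connected graph has a spanning tree with precisely one ray from the root to each end of the graph. For a locally finite hyperbolic graph~$G$, the hyperbolic boundary $\rand G$ carries more information than the space of ends, and one may ask how closely a spanning tree can represent it. A one-to-one correspondence between rays from the root and boundary points is not always possible. The problem is therefore to reach every boundary point with as few rays as possible.

For hyperbolic graphs of bounded degree, Gromov~\cite[\S 7.6]{Gromov} described a tree whose ends map continuously onto $\rand G$ with fibres of bounded size; see also Coornaert and Papadopoulos~\cite[Chapter~5]{CP}. That tree is not a subgraph of~$G$. For spanning trees, Hamann proved the following.

\begin{Tm}\label{tm_Hamann}{\rm \cite[Theorem~1.4]{Hamann}}
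If $G$ is a locally finite hyperbolic graph and $\rand G$ has finite Assouad dimension, then $G$ has a rooted spanning tree all of whose rays converge in $G\cup\rand G$, such that the number of rays from the root to any boundary point is positive and bounded by a function of that dimension.\qed
\end{Tm}

He asked in \cite[Section~5]{Hamann} whether the Assouad dimension, which depends on the choice of a visual metric, can be replaced by an invariant such as the topological dimension $\dim\rand G$. In~\cite{HamannTree} he constructed topological $\mathbb R$-trees with quasi-geodesic rays in proper hyperbolic geodesic spaces; there, too, the bound is in terms of the Assouad dimension. We know of no better upper bound for general hyperbolic graphs. Lower bounds in terms of $\dim\rand G$ were given for geodesic spanning trees in \cite[Theorem~1.2]{Hamann} and for trees with a continuous boundary map in~\cite{HamannTree}.

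Our main result removes the hypothesis on the dimension from Theorem~\ref{tm_Hamann} and replaces the bound by~$2$.

\begin{Tm}\label{tm_two}
Every locally finite hyperbolic graph $G$ has a spanning tree~$T$, rooted at any given vertex~$r$, such that
\begin{enumerate}[(i)]
\item every ray of~$T$ converges to a point of~$\rand G$;
\item every point of~$\rand G$ is the limit of a ray of~$T$;
\item no point of~$\rand G$ is the limit of more than two rays of~$T$ starting at~$r$.
\end{enumerate}
Given a finite Borel measure $\mu$ on~$\rand G$, one can achieve in addition that
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item $\mu$-almost every point of~$\rand G$ is the limit of exactly one ray of~$T$ starting at~$r$.
\end{enumerate}
\end{Tm}

The bound in (iii) cannot be lowered, even for Cayley graphs (Example~\ref{ex_planar}). Note that every compact metric space, the Hilbert cube for instance, is homeomorphic to the boundary of a locally finite hyperbolic graph \cite[Chapter~6]{BS}.

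Theorem~\ref{tm_two} is consistent with the lower bounds above, because (i) does not force the map from the ends of~$T$ to $\rand G$ to be continuous. Our second result settles the problem when continuity is required, as it is in Gromov's construction.

\begin{Tm}\label{tm_dim}
For a locally finite hyperbolic graph $G$ and $n\in\nat$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\dim\rand G\le n$.
\item $G$ has a spanning tree $T$ whose inclusion extends to a continuous surjection $\widehat T\to\widehat G$ of the hyperbolic compactifications under which each point of~$\rand G$ has at most $n+1$ preimages.
\end{enumerate}
\end{Tm}

The new implication is from (i) to~(ii); the converse follows from a theorem of Hurewicz. The topological dimension is at most the Assouad dimension \cite[Facts~3.3]{Luukkainen}, so Theorem~\ref{tm_dim} also contains Theorem~\ref{tm_Hamann}. It answers Hamann's question with a bound that is optimal for each individual graph. In neither theorem do we claim that the rays are quasi-geodesic, as they are in~\cite{HamannTree}.

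It is classical, going back to Hurewicz and Kuratowski, that a compact metric space of dimension~$n$ is a continuous image of a zero-dimensional one with fibres of size at most $n+1$. Our difficulty is to realise such maps by a tree inside~$G$. To this end we first construct a spanning tree in which any two disjoint branches with a common accumulation point are joined by an edge of~$G$. This is a graph analogue of Bing's brick partitions of Peano continua~\cite{Bing}, though we use none of his results. Such a tree can be rewired according to covers of the boundary. For Theorem~\ref{tm_two} the covers are organised in a countably branching tree, in the manner of the Lusin schemes of descriptive set theory \cite[Section~7]{Kechris}.

Sections~\ref{sec_hyp} and~\ref{sec_top} collect what we need about hyperbolic graphs and about covers. In Section~\ref{sec_tame} we develop the rewiring and prove Theorem~\ref{tm_dim}. Section~\ref{sec_two} contains the proof of Theorem~\ref{tm_two}.

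\section{Hyperbolic graphs}\label{sec_hyp}

A connected graph $G$ is \emph{hyperbolic} if, for some $\delta\geq0$, each side of each geodesic triangle lies within distance $\delta$ of the union of the other two. Our theorems are trivial for finite graphs. So from now on $G$ is an infinite, locally finite hyperbolic graph with a fixed vertex~$r$. We write $d_G$ for its graph metric and
\[(x,y):=\tfrac12\bigl(d_G(r,x)+d_G(r,y)-d_G(x,y)\bigr)\]
for the Gromov product. Inner points of edges will play no role, so we put $\widehat G:=V(G)\cup\rand G$. We use the following standard facts; see \cite[Chapter~7]{GH} or \cite[Chapter~III.H]{BH}.

\begin{Prop}\label{prop_standard}
The space $\widehat G$ is compact and metrisable. The vertices are isolated points and form a dense subset. If vertices $x_i$ converge to $\eta\in\rand G$, then vertices $y_i$ converge to~$\eta$ if and only if $(x_i,y_i)\to\infty$.\qed
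\end{Prop}

Fix a metric $\rho$ inducing the topology of~$\widehat G$. Diameters, balls and closures always refer to~$\rho$. We write $N_\varepsilon(A):=\{x\in\widehat G\mid\rho(x,A)\le\varepsilon\}$, and the distance to the empty set is~$\infty$.

A \emph{ray} is a one-way infinite path. All spanning trees $T$ of~$G$ are rooted at~$r$. The \emph{height} of a vertex is its distance from $r$ in~$T$. The \emph{cone} $T(v)$ is the set of vertices whose path to $r$ in~$T$ contains~$v$. Two vertices are \emph{incomparable} if their cones are disjoint. The boundary $\rand T$ is the set of rays starting at~$r$. It is compact, metrisable and zero-dimensional. A basic neighbourhood in $\widehat T$ of such a ray consists of the cone of one of its vertices~$v$ and all rays from $r$ through~$v$.

We call $T$ \emph{tame} if, for every $\varepsilon>0$, only finitely many vertices $v$ satisfy $\diam T(v)>\varepsilon$.

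\begin{Lem}\label{lem_extension}
If $T$ is a tame spanning tree of~$G$, then the identity on $V(G)$ extends to a continuous surjection $\widehat T\to\widehat G$.
\end{Lem}

\begin{proof}
Let $v_0v_1\ldots$ be a ray of~$T$ starting at~$r$. Its tail from $v_i$ lies in $T(v_i)$, and $\diam T(v_i)\to0$. So the ray converges to some $\eta\in\rand G$, and we map it to~$\eta$. The basic neighbourhood given by $v_i$ is mapped into $\overline{T(v_i)}$, which shows continuity. The image is compact and contains $V(G)$, so it is~$\widehat G$.
\end{proof}

\begin{Lem}\label{lem_geod}
\begin{enumerate}[(i)]
\item $G$ has a tame spanning tree.
\item If vertices $x_i$ and $y_i$ converge to $\eta\in\rand G$ and $P_i$ is a geodesic from $x_i$ to~$y_i$, then every neighbourhood of~$\eta$ contains $V(P_i)$ for all large~$i$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Let $T$ be a breadth-first search tree from~$r$. If $T$ is not tame, then there are distinct vertices $v_i$ and vertices $y_i\in T(v_i)$ with $\inf_i\rho(v_i,y_i)>0$. We may assume that $v_i\to\eta\in\rand G$. As $(v_i,y_i)=d_G(r,v_i)\to\infty$, also $y_i\to\eta$, a contradiction.

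(ii) For any vertices $z_i\in P_i$, the triangle inequality gives $(x_i,z_i)\ge(x_i,y_i)$. Hence $z_i\to\eta$ by Proposition~\ref{prop_standard}.
\end{proof}

\section{Dimension and covers of topological spaces}\label{sec_top}

A compact metric space $X$ satisfies $\dim X\le n$ if every open cover of~$X$ has a finite open refinement in which no point lies in more than $n+1$ sets. We need the following case of Hurewicz's theorem on dimension-raising maps.

\begin{Tm}\label{tm_Hurewicz}{\rm \cite[Theorem~1.12.2]{EngDim}}
Let $f\colon Y\to X$ be a continuous surjection between compact metric spaces, where $\dim Y=0$. If every fibre of~$f$ has at most $n+1$ points, then $\dim X\le n$.\qed
\end{Tm}

Let $O$ be an open subset of~$X$. A family of sets is \emph{locally finite in~$O$} if each point of~$O$ has a neighbourhood that meets only finitely many members. Then each compact subset of~$O$ meets only finitely many members.

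\begin{Lem}\label{lem_cover}
Let $O$ be an open subset of a compact metric space~$X$, let $(Z_i)_{i\in I}$ be a family of compact subsets of~$O$ that is locally finite in~$O$, and let $\varepsilon>0$. Then $O$ has a countable open cover $\UF$, locally finite in~$O$, such that
\begin{enumerate}[(i)]
\item $\diam U\le\varepsilon$ and $\overline U\subseteq O$ for all $U\in\UF$;
\item for every $\eta\in O$, the sets $Z_i$ that meet $\bigcup\{U\in\UF\mid\eta\in U\}$ have a common point.
\end{enumerate}
\end{Lem}

\begin{proof}
For $\xi\in O$, the set $V_\xi:=O\setminus\bigcup\{Z_i\mid\xi\notin Z_i\}$ is an open neighbourhood of~$\xi$. As $O$ is paracompact, the cover $(V_\xi)_{\xi\in O}$ has an open barycentric refinement \cite[Theorem~5.1.12]{EngTop}, that is, one in which the union of the members containing any given point lies in a single~$V_\xi$. This cover satisfies~(ii), and so do all its refinements. Refine it so that (i) holds, and then take a locally finite open refinement by non-empty sets. The latter is countable, since $O$ is a countable union of compact sets.
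\end{proof}

\section{Tame spanning trees in hyperbolic graphs}\label{sec_tame}

The aim of this section is Theorem~\ref{tm_dim}. The tools that precede its proof will be used again in Section~\ref{sec_two}. We begin by showing that two cones that touch at infinity can be made adjacent by a small change of the tree.

\begin{Lem}\label{lem_surgery}
Let $T$ be a tame spanning tree, $F\subseteq T$ a finite subtree containing~$r$, and $\varepsilon>0$. Let $u,v\in F$ be incomparable with $\overline{T(u)}\cap\overline{T(v)}\ne\emptyset$. Then there is a tame spanning tree $T'\supseteq F$ such that $G$ has an edge between $T'(u)$ and $T'(v)$, and $T'(w)\subseteq N_\varepsilon(T(w))$ for all $w\in F$.
\end{Lem}

\begin{proof}
Let $\eta\in\overline{T(u)}\cap\overline{T(v)}$. Since the cones are disjoint, $\eta\in\rand G$. By Lemma~\ref{lem_geod}\,(ii) and tameness, there is a path $P$ in~$G$ from some $x\in T(u)$ to some $y\in T(v)$ such that $P$ avoids~$F$ and the cone of each vertex of~$P$ lies in the ball of radius $\varepsilon/2$ about~$\eta$. Passing to a subpath, we may assume that no inner vertex of~$P$ lies in $T(u)\cup T(v)$.

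Let $M$ be the union of the cones $T(z)$ over the inner vertices $z$ of~$P$. The paths in $T$ from $x$, from $y$ and from the vertices of~$F$ to~$r$ lie in $T(u)\cup T(v)\cup V(F)$. So $M$ contains neither $x$ nor $y$ nor a vertex of~$F$.

Define $T'$ by giving each inner vertex of~$P$ a new parent, namely its neighbour on $P$ towards~$x$. All other vertices keep their parents. For a vertex outside~$M$, the path to $r$ is unchanged. From a vertex in~$M$, the sequence of parents stays in $M$ until it reaches~$x$, and then follows the old path from $x$ to~$r$. Hence $T'$ is a spanning tree containing~$F$, and the last edge of~$P$ joins $T'(u)$ to~$T'(v)$.

Let $w\in F$ and $z\in T'(w)\setminus T(w)$. Then $z\in M$ and $x\in T(w)$, so $\rho(z,T(w))\le\rho(z,x)\le\varepsilon$. Finally, $T'(w)=T(w)$ for every vertex $w$ such that $T(w)$ avoids~$P$. This excludes only finitely many~$w$, so $T'$ is tame.
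\end{proof}

\begin{Prop}\label{prop_brick}
There is a tame spanning tree $T^*$ of~$G$ such that any two disjoint cones of~$T^*$ whose closures meet are joined by an edge of~$G$.
\end{Prop}

\begin{proof}
Enumerate all pairs of vertices as $\{u_n,v_n\}$, $n\in\nat$. We construct tame spanning trees $T_n$, finite trees $F_0\subseteq F_1\subseteq\ldots$ with $F_n\subseteq T_n$, and numbers $\varepsilon_n>0$ with $\varepsilon_{n+1}\le\varepsilon_n/2$, such that the following hold.
\begin{enumerate}[(a)]
\item $F_n$ contains $u_n$, $v_n$, the finite set $K_n:=\{r\}\cup\{w\mid\diam T_n(w)>2^{-n}\}$, and all neighbours of~$K_n$ in~$G$.
\item $T_{n+1}(w)\subseteq N_{\varepsilon_n}(T_n(w))$ for all $w\in F_n$.
\item If $u_n$ and $v_n$ are incomparable in~$T_n$, then $\rho(T_n(u_n),T_n(v_n))>4\varepsilon_n$, or $G$ has an edge between $T_{n+1}(u_n)$ and $T_{n+1}(v_n)$ with both endvertices in~$F_{n+1}$.
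\end{enumerate}
Take $T_0$ from Lemma~\ref{lem_geod}\,(i) and $F_0$ according to~(a). Suppose that $T_n$ and $F_n$ are given. If $u_n$ and $v_n$ are comparable or their cones have positive distance, put $T_{n+1}:=T_n$ and choose $\varepsilon_n$ small enough. Otherwise choose any admissible $\varepsilon_n$ and obtain $T_{n+1}$ from Lemma~\ref{lem_surgery}. In both cases $F_n\subseteq T_{n+1}$, and any sufficiently large finite subtree of~$T_{n+1}$ serves as~$F_{n+1}$.

The union $T^*:=\bigcup_nF_n$ is a spanning tree. If $w\in F_n$ and $z\in T^*(w)$, then $z\in F_m$ for some $m\ge n$, and so $z\in T_m(w)$. Thus (b) yields
\begin{equation}\label{eq_limit}
T^*(w)\subseteq N_{2\varepsilon_n}(T_n(w))\qquad\text{for all }w\in F_n.
\end{equation}
Let $z$ be a vertex outside $K_n$, and let $w$ be the first vertex outside $K_n$ on the path from $r$ to $z$ in~$T^*$. Then $w\in F_n$ by~(a), and $\diam T^*(z)\le\diam T^*(w)\le2^{-n}+4\varepsilon_n$ by~\eqref{eq_limit}. So $T^*$ is tame.

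Now assume that $T^*(u_n)$ and $T^*(v_n)$ are disjoint and that their closures meet. As $u_n,v_n\in F_n$, these vertices are incomparable in $T_n$ too. By~\eqref{eq_limit}, the first alternative in (c) fails. The edge in the second alternative joins $T^*(u_n)$ to $T^*(v_n)$, because $F_{n+1}\subseteq T^*$.
\end{proof}

We fix $T^*$ for the rest of the paper and cut it into finite pieces. Define heights $0=\ell_0<\ell_1<\ldots$ recursively. Given $\ell_k$, let $L_k$ be the finite set of vertices of height $\ell_k$ in~$T^*$ whose cone is infinite. We call them the \emph{cells of level~$k$}. For a cell $v$ and a set $W$ of cells put
\[Z(v):=\overline{T^*(v)}\cap\rand G,\qquad Z(W):=\bigcup_{v\in W}Z(v).\]
For any distinct $u,v\in L_k$ with $Z(u)\cap Z(v)\neq\emptyset$, pick an edge of~$G$ between $T^*(u)$ and $T^*(v)$. Let $\ell_{k+1}$ exceed $\ell_k$ and the heights of all endvertices of these edges.

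For cells $u,v$ we write $u\le v$ if $v\in T^*(u)$, and then call $u$ an \emph{ancestor} of~$v$. A cell of level $k$ has exactly one ancestor of each level $j\le k$. The sets $Z(v)$ are non-empty and compact, $Z(r)=\rand G$, and
\begin{equation}\label{eq_union}
Z(u)=\bigcup\{Z(v)\mid v\in L_k,\ u\le v\}\qquad\text{for }u\in L_j\text{ and }j\le k.
\end{equation}
The numbers $m_k:=\max\{\diam T^*(v)\mid v\in L_k\}$ are positive and non-increasing, and they tend to~$0$.

Call a non-empty set $W\subseteq L_k$ \emph{linked} if the graph on $W$ in which $u,v$ are adjacent when $Z(u)\cap Z(v)\ne\emptyset$ is connected. Every subset of~$L_k$ is partitioned by its maximal linked subsets, its \emph{components}. Distinct components $g,h$ satisfy $Z(g)\cap Z(h)=\emptyset$.

A \emph{clustering} consists of a partition $\PF_k$ of each $L_k$ into linked sets, called \emph{clusters}, and of a choice of one cell in each cluster, its \emph{leader}. No compatibility between different levels is required. A \emph{thread} is a finite or infinite sequence $g_0,g_1,\ldots$ with $g_k\in\PF_k$ in which each $g_k$ other than the last contains an ancestor of the leader of~$g_{k+1}$. Given a thread, we always write $a_k$ for the leader of~$g_k$ and $b_k$ for the ancestor of~$a_{k+1}$ in~$L_k$. Thus
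\[a_k,b_k\in g_k\qquad\text{and}\qquad b_k\le a_{k+1}.\]
Every cluster $h$ is the last term of exactly one finite thread, \emph{the thread of~$h$}. In particular, two threads with the same term of level $k$ agree up to level~$k$.

\begin{Prop}\label{prop_rewire}
For every clustering there are a spanning tree $T$ of~$G$ and a partition of~$V(G)$ into finite sets $Q(g)$, one for each cluster~$g$, such that
\begin{enumerate}[(i)]
\item $Q(g)\subseteq N_{m_k}(Z(g))$ for $g\in\PF_k$;
\item the path in $T$ from $r$ to a vertex of~$Q(h)$ runs successively through the sets $Q(g_0),\ldots,Q(g_k)$, where $g_0,\ldots,g_k$ is the thread of~$h$;
\item the rays of~$T$ starting at~$r$ correspond bijectively to the infinite threads, the ray of $g_0,g_1,\ldots$ running successively through $Q(g_0),Q(g_1),\ldots$
\end{enumerate}
\end{Prop}

\begin{proof}
For $v\in L_k$ let $Q(v):=T^*(v)\setminus\bigcup_{w\in L_{k+1}}T^*(w)$. These sets partition $V(G)$, and $Q(v)$ spans a finite subtree of~$T^*$ containing~$v$. Put $Q(g):=\bigcup_{v\in g}Q(v)$. Then (i) holds. Since $g$ is linked, the choice of~$\ell_{k+1}$ ensures that $Q(g)$ induces a connected subgraph of~$G$.

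Let $T$ consist of a spanning tree of each of these subgraphs and, for each leader $a\neq r$, of the edge from $a$ to its parent in~$T^*$. If $a\in L_{k+1}$, then this parent lies in $Q(b)$, where $b$ is the ancestor of~$a$ in~$L_k$. So contracting the finite trees on the sets $Q(g)$ turns $T$ into a tree on the set of clusters, whose paths and rays from $\{r\}$ are exactly the threads. Hence $T$ is a spanning tree satisfying (ii) and~(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm_dim}]
If (ii) holds, then the extension maps $\rand T$ onto $\rand G$, and Theorem~\ref{tm_Hurewicz} gives~(i).

Assume that $\dim\rand G\le n$. We choose numbers $\varepsilon_j>0$, levels $k_0<k_1<\ldots$ and partitions $\PF_{k_j}$ recursively, starting with $\varepsilon_0:=1$. Given $\varepsilon_j$, take a finite open cover of~$\rand G$ by sets of diameter at most $\varepsilon_j$ in which no point lies in more than $n+1$ sets. Let $k_j$ be larger than the previous levels and so large that $m_{k_j}$ is smaller than $\varepsilon_j$ and than a Lebesgue number of this cover. Assign to each $v\in L_{k_j}$ a member of the cover that contains~$Z(v)$. For each member, take the components of the set of cells assigned to it, and let $\PF_{k_j}$ consist of all these components.

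The compact sets $Z(g)$ with $g\in\PF_{k_j}$ have diameter at most~$\varepsilon_j$. Those arising from the same member of the cover are disjoint, so no point lies in $Z(g)$ for more than $n+1$ clusters $g\in\PF_{k_j}$. By compactness we can choose $0<\varepsilon_{j+1}\le\varepsilon_j/2$ such that
\begin{itemize}
\item[$(\dagger)$] no point of~$\rand G$ lies in $N_{2\varepsilon_{j+1}}(Z(g))$ for more than $n+1$ clusters $g\in\PF_{k_j}$.
\end{itemize}
Partition all other levels into singletons, choose leaders arbitrarily, and let $T$ be given by Proposition~\ref{prop_rewire}.

In any thread we have $Z(g_k)\subseteq Z(g_{k_i})$ for $k_i\le k<k_{i+1}$, while $Z(g_{k_{i+1}})$ meets $Z(g_{k_i})$ and has diameter at most $\varepsilon_{i+1}$. As $\sum_{i>j}\varepsilon_i\le2\varepsilon_{j+1}$, it follows that
\begin{equation}\label{eq_drift}
Z(h)\subseteq N_{2\varepsilon_{j+1}}(Z(g))\quad\text{whenever the thread of $h$ contains }g\in\PF_{k_j}.
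\end{equation}
For such $g,h$ and $z\in Q(h)$, Proposition~\ref{prop_rewire} and~\eqref{eq_drift} give $T(z)\subseteq N_{2\varepsilon_j}(Z(g))$. So all but finitely many vertices $z$ satisfy $\diam T(z)\le5\varepsilon_j$. Thus $T$ is tame, and Lemma~\ref{lem_extension} provides the continuous surjection.

Suppose that $n+2$ rays from $r$ converge to the same point~$\eta$. For large~$j$, their threads have pairwise distinct terms $g$ of level~$k_j$. By~\eqref{eq_drift} and Proposition~\ref{prop_rewire}\,(i), each of these satisfies $\eta\in N_{2\varepsilon_{j+1}}(Z(g))$. This contradicts~$(\dagger)$.
\end{proof}

\section{Spanning trees with at most two rays to each boundary point}\label{sec_two}

We now prove the main theorem and then show by an example that its bound is sharp.

\begin{proof}[Proof of Theorem~\ref{tm_two}]
Write $X:=\rand G$; if no measure is given, let $\mu=0$. By Proposition~\ref{prop_rewire}, our task is to find a suitable clustering.

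Here is the idea. Whatever the dimension of~$X$, an open set $O\subseteq X$ is a union of compact layers $D_0,D_1,\ldots$ that approach $X\setminus O$ and of which only consecutive ones meet. We form clusters from the cells of each layer, using a separate level for each layer. Then we cover $O$ by much smaller open sets and repeat the construction in their intersections. All threads leading to a given point of~$O$ will have to pass through one of at most two clusters formed for~$O$. Layers of arbitrarily high level may be about as large as $O$ itself, which is why the tree need not be tame. But each single thread will be trapped in smaller and smaller open sets, so its ray converges. After the construction we prove four claims, from which we deduce (i) to~(iv).

\medskip

Let us say that a cell $v$ is \emph{inside} a set $O$ if $Z(v)\subseteq O$. We construct a countable rooted tree, whose vertices we call \emph{nodes}, by recursion on the depth. We write $\tau\prec\sigma$ if $\tau\ne\sigma$ and $\tau$ lies on the path from the root node to~$\sigma$. Each node $\sigma$ comes with a non-empty open set $O_\sigma\subseteq X$ and a set $C_\sigma$ of cells inside~$O_\sigma$. For the root node these are $X$ and the set of all cells. We shall have $\overline{O_\sigma}\subseteq O_\tau$ whenever $\tau\prec\sigma$.

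Fix a partition of~$\nat$ into infinite sets $I_{d,p}$ with $d,p\in\nat$. Once the countably many nodes of depth $d$ are defined, number them by distinct natural numbers. For the node $\sigma$ with number~$p$ we carry out three steps.

\smallskip
\emph{Step 1: the layers.} We choose levels $t^\sigma_0<t^\sigma_1<\ldots$ in $I_{d,p}$ and compact sets $D^\sigma_0,D^\sigma_1,\ldots\subseteq O_\sigma$ that form a locally finite family in~$O_\sigma$. Take $t_0^\sigma$ so large that the following two conditions hold.
\begin{itemize}
\item[$(*)$] If $\tau\prec\sigma$, then $t^\sigma_0>t^\tau_0$, and $t_0^\sigma>t^\tau_i$ for all $i$ with $D^\tau_i\cap O_\sigma\ne\emptyset$.
\item[$(**)$] The set $B_\sigma:=\{\eta\in O_\sigma\mid\rho(\eta,X\setminus O_\sigma)\le2m_{t^\sigma_0}\}$ has $\mu(B_\sigma)\le2^{-d-p}$.
\end{itemize}
Condition $(*)$ gives only finitely many constraints, as $\overline{O_\sigma}$ is a compact subset of~$O_\tau$. Condition $(**)$ can be met because $B_\sigma$ decreases to the empty set as $t_0^\sigma\to\infty$.

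Given $t^\sigma_0,\ldots,t^\sigma_i$, let $A_i^\sigma$ be the set of those cells of level $t_i^\sigma$ that are inside $O_\sigma$ and, if $i\ge1$, whose ancestor of level $t^\sigma_{i-1}$ is not inside~$O_\sigma$. Put $D_i^\sigma:=Z(A^\sigma_i)$, and choose $t^\sigma_{i+1}>t_i^\sigma$ with
\[m_{t^\sigma_{i+1}}<\rho(D_i^\sigma,X\setminus O_\sigma).\]
The definition of $A_i^\sigma$ implies
\begin{equation}\label{eq_layer}
\rho(\eta,X\setminus O_\sigma)\le m_{t^\sigma_{i-1}}\qquad\text{for all }i\ge1\text{ and }\eta\in D^\sigma_i.
\end{equation}
Hence the sets $D^\sigma_i$ form a locally finite family in~$O_\sigma$, and $D^\sigma_i\cap D^\sigma_{i'}=\emptyset$ for $i'\ge i+2$.

\smallskip
\emph{Step 2: the clusters.} The \emph{$\sigma$-clusters} are the components of the sets $A^\sigma_i\cap C_\sigma$, $i\in\nat$. Their sets $Z(g)$ form a locally finite family in~$O_\sigma$. A point lies in $Z(g)$ for at most two $\sigma$-clusters~$g$, and if there are two, then they have different levels.

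\smallskip
\emph{Step 3: the children.} Apply Lemma~\ref{lem_cover} to this family with $\varepsilon=m_{t_0^\sigma}$ to obtain a cover $\UF_\sigma$ of~$O_\sigma$. The \emph{$\sigma$-type} of a cell $v$ is the set $\{U\in\UF_\sigma\mid Z(v)\subseteq U\}$. If $u\le v$, then the $\sigma$-type of~$u$ is contained in that of~$v$. For each finite non-empty $S\subseteq\UF_\sigma$ with $\bigcap S\ne\emptyset$ we give $\sigma$ a child $\sigma S$, with
\[O_{\sigma S}:=\bigcap S,\qquad C_{\sigma S}:=\{v\in C_\sigma\mid v\text{ has $\sigma$-type }S\}.\]

This completes the recursion. Each level is of the form $t_i^\sigma$ for at most one pair $(\sigma,i)$. So the $\sigma$-clusters, taken over all nodes~$\sigma$, are pairwise disjoint. We turn every remaining cell into a cluster of its own and call these clusters \emph{plain}. Choose leaders arbitrarily and let $T$ be the spanning tree given by Proposition~\ref{prop_rewire}. Note that $a_k=b_k\le a_{k+1}$ whenever the term $g_k$ of a thread is plain.

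\begin{Claim}\label{cl_basic}
Let $\sigma$ be a node and $g$ a cluster of level at least $t_0^\sigma$.
\begin{enumerate}[(a)]
\item If $v\in C_\sigma$ and $u\le v$ is inside $O_\sigma$, then $u\in C_\sigma$.
\item If $g$ contains a cell inside $O_\sigma$, then $g$ is not a $\tau$-cluster with $\tau\prec\sigma$.
\item If $g$ meets $C_\sigma$, then $g\subseteq C_\sigma$, and $g$ is plain or a $\tau$-cluster with $\sigma\preceq\tau$.
\end{enumerate}
\end{Claim}

\begin{proof}[Proof of Claim~\ref{cl_basic}]
(a) This is trivial for the root node. If $\sigma=\tau S$, then $u\in C_\tau$ by induction. The $\tau$-type of~$u$ contains $S$, as $u$ is inside $\bigcap S$, and it is contained in the $\tau$-type $S$ of~$v$.

(b) If $g$ were a $\tau$-cluster of level $t_i^\tau$ with $\tau\prec\sigma$, then $D_i^\tau$ would meet $O_\sigma$, and $(*)$ would give $t_i^\tau<t_0^\sigma$.

(c) For plain $g$ there is nothing to show. Let $g$ be a $\tau$-cluster, so that $g\subseteq C_\tau$. The sets $C_\sigma$ and $C_\tau$ are disjoint unless $\sigma$ and $\tau$ are comparable. By~(b) we thus have $\sigma\preceq\tau$, and so $C_\tau\subseteq C_\sigma$.
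\end{proof}

We say that a cluster $g$ \emph{belongs to} a node $\sigma$ if $g\subseteq C_\sigma$ and the level of~$g$ is at least $t_0^\sigma$. By~$(*)$, it then belongs to all $\tau\prec\sigma$ as well. Every $\tau$-cluster belongs to~$\tau$. So Claim~\ref{cl_basic}\,(c) shows:
\begin{itemize}
\item[$(\ddagger)$] A cluster that belongs to $\sigma$ is plain, or is a $\sigma$-cluster, or belongs to a child of~$\sigma$.
\end{itemize}

\begin{Claim}\label{cl_monotone}
Let $g_j,\ldots,g_k$ be consecutive terms of a thread that all belong to~$\sigma$, and assume that $g_j$ belongs to a child $\sigma S'$ of~$\sigma$. Then all cells of $g_l$ have the same $\sigma$-type $S_l$ for $j\le l\le k$, and $S'=S_j\subseteq\ldots\subseteq S_k$.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{cl_monotone}]
Assume that this holds up to some $l<k$. As $b_l\le a_{l+1}$, the $\sigma$-type of $a_{l+1}$ contains $S_l\supseteq S'$. So $a_{l+1}$ is inside $O_{\sigma S'}$. By Claim~\ref{cl_basic}\,(b), applied to $\sigma S'$, the cluster $g_{l+1}$ is not a $\sigma$-cluster. By~$(\ddagger)$, all its cells have the same $\sigma$-type as~$a_{l+1}$.
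\end{proof}

\begin{Claim}\label{cl_forward}
If all but finitely many terms of an infinite thread belong to~$\sigma$, then there is a child of~$\sigma$ to which all but finitely many terms belong.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{cl_forward}]
Write $t_i:=t_i^\sigma$, and let $g_k$ belong to $\sigma$ for all $k\ge e$. Suppose first that none of these clusters belongs to a child of~$\sigma$. By~$(\ddagger)$, each is plain or a $\sigma$-cluster. At most one of them is a $\sigma$-cluster. Indeed, otherwise there are two such clusters $g_{t_i}$ and $g_{t_{i'}}$, with $i<i'$, that have only plain clusters between them. Then $b_{t_i}\le a_{t_{i'}}$. As $b_{t_i}$ is inside~$O_\sigma$, so is the ancestor of $a_{t_{i'}}$ of level $t_{i'-1}$, contrary to $a_{t_{i'}}\in A^\sigma_{i'}$.

Thus $g_k$ is plain for large~$k$, and the sets $Z(g_k)$ eventually decrease to a single point $\eta\in O_\sigma$. For large $k$, the only cell of~$g_k$ then has $\sigma$-type $\{U\in\UF_\sigma\mid\eta\in U\}$. So $g_k$ belongs to a child of~$\sigma$ for large~$k$, a contradiction.

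Hence some $g_j$ with $j\ge e$ belongs to a child $\sigma S'$. By Claim~\ref{cl_monotone}, the $\sigma$-types of $g_j,g_{j+1},\ldots$ form an increasing chain starting with~$S'$. All their members meet the compact set $\overline{O_{\sigma S'}}\subseteq O_\sigma$, and only finitely many sets of~$\UF_\sigma$ do so. Therefore the chain is eventually equal to some~$S$, and $g_k$ belongs to $\sigma S$ for all large~$k$.
\end{proof}

The last claim concerns the past of a thread. It will give both the existence of rays and the bound on their number.

\begin{Claim}\label{cl_backward}
Let $g_0,\ldots,g_k$ be a thread whose last term belongs to a child $\sigma S$ of~$\sigma$. Then there is a $t\le k$ such that $g_t$ is a $\sigma$-cluster, $Z(g_t)$ meets $\bigcup S$, and $g_t,\ldots,g_k$ all belong to~$\sigma$.
\end{Claim}

\begin{proof}[Proof of Claim~\ref{cl_backward}]
Again write $t_i:=t^\sigma_i$. Let $e$ be minimal such that $g_e,\ldots,g_k$ all belong to~$\sigma$, and let $i$ be minimal with $e\le t_i$. We first show that
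\begin{equation}\label{eq_entry}
\text{every cell $v\ge a_e$ of level $t_i$ lies in $A_i^\sigma$.}
\end{equation}
Such a cell is inside $O_\sigma$, which suffices if $i=0$. If $i\ge1$, then $t_0\le t_{i-1}\le e-1$. As $g_{e-1}$ does not belong to~$\sigma$, Claim~\ref{cl_basic}\,(c) gives $b_{e-1}\notin C_\sigma$. Since $b_{e-1}\le a_e\in C_\sigma$, Claim~\ref{cl_basic}\,(a) shows that $b_{e-1}$ is not inside~$O_\sigma$. Then neither is its ancestor of level $t_{i-1}$, which is also the ancestor of~$v$ of that level. This proves~\eqref{eq_entry}. By~\eqref{eq_union} we obtain $Z(a_e)\subseteq D_i^\sigma$.

Let $j\ge e$ be minimal such that $g_j$ belongs to a child of~$\sigma$, say to $\sigma S'$. By Claim~\ref{cl_monotone}, $S'\subseteq S$. By~$(\ddagger)$, each $g_l$ with $e\le l<j$ is plain or a $\sigma$-cluster.

Suppose that none of them is a $\sigma$-cluster. Then $a_e\le\ldots\le a_j$, and so $Z(a_j)\subseteq D_i^\sigma\cap O_{\sigma S'}$. Now $(*)$ yields $e\le t_i<t_0^{\sigma S'}\le j$. By~\eqref{eq_entry} we have $a_{t_i}\in A_i^\sigma\cap C_\sigma$. So $g_{t_i}$ is a $\sigma$-cluster, a contradiction.

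Hence there is a largest $t$ with $e\le t<j$ such that $g_t$ is a $\sigma$-cluster. Then $b_t\le a_j$, so $Z(g_t)$ contains $Z(a_j)$, which is a non-empty subset of $\bigcap S'\subseteq\bigcup S$.
\end{proof}

We can now verify the four assertions. Let $\sigma_0,\sigma_1,\ldots$ be a ray in the tree of nodes that starts at the root node. By $(*)$ we have $t_0^{\sigma_d}\ge d$. So $\diam O_{\sigma_{d+1}}\le m_d$, and as $\overline{O_{\sigma_{d+1}}}\subseteq O_{\sigma_d}$, the sets $O_{\sigma_d}$ have exactly one common point. Conversely, each $\eta\in X$ determines such a ray of nodes with common point~$\eta$: let $\sigma_0(\eta)$ be the root node and put
\[S_d(\eta):=\{U\in\UF_{\sigma_d(\eta)}\mid\eta\in U\},\qquad\sigma_{d+1}(\eta):=\sigma_d(\eta)S_d(\eta).\]

For~(i), it suffices to consider a ray of~$T$ starting at~$r$. Let $g_0,g_1,\ldots$ be its thread. All but finitely many terms belong to the root node. So by Claim~\ref{cl_forward} there is a ray $\sigma_0,\sigma_1,\ldots$ of nodes such that, for every~$d$, the cluster $g_k$ belongs to $\sigma_d$ for all large~$k$. Let $\eta$ be the common point of the sets~$O_{\sigma_d}$. Every neighbourhood of~$\eta$ contains $Z(g_k)$ for large~$k$. Thus the ray converges to~$\eta$ by Proposition~\ref{prop_rewire}, and (i) holds.

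Moreover, let $\sigma_{d+1}=\sigma_dS$. Every $U\in S$ contains~$\eta$. Every $U\in\UF_{\sigma_d}$ that contains $\eta$ contains $Z(g_k)$ for large~$k$, and so lies in~$S$. By induction, $\sigma_d=\sigma_d(\eta)$ for all~$d$.

\smallskip

For~(iii), fix $\eta\in X$, and let $\GF_d(\eta)$ be the set of those $\sigma_d(\eta)$-clusters $g$ for which $Z(g)$ meets $\bigcup S_d(\eta)$. By Lemma~\ref{lem_cover}\,(ii), these sets $Z(g)$ have a common point. So $|\GF_d(\eta)|\le2$ by Step~2. By the previous paragraph and Claim~\ref{cl_backward}, the thread of any ray from $r$ to~$\eta$ contains a member of $\GF_d(\eta)$, for every~$d$. These members have level at least~$d$. Three distinct infinite threads have pairwise distinct terms at all large levels, so there are at most two such rays.

\smallskip

For~(ii), fix $\eta\in X$. For each $k$ choose $v_k\in L_k$ with $\eta\in Z(v_k)$, and let $\Theta_k$ be the thread of the cluster containing~$v_k$. By K\"onig's lemma there is an infinite thread $\Theta$ each of whose initial segments is an initial segment of infinitely many~$\Theta_k$.

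Let $d\in\nat$. For large~$k$, the cell $v_k$ is inside $O_{\sigma_{d+1}(\eta)}$. Its $\sigma_c(\eta)$-type is then $S_c(\eta)$ for all $c\le d$, so $v_k\in C_{\sigma_{d+1}(\eta)}$. By Claim~\ref{cl_basic}\,(c), the last term of~$\Theta_k$ belongs to $\sigma_{d+1}(\eta)$ for large~$k$. For these~$k$, Claim~\ref{cl_backward} shows that $\Theta_k$ contains a member of $\GF_d(\eta)$ and that all its later terms belong to $\sigma_d(\eta)$. Let $s$ be the largest level of a member of the finite set $\GF_d(\eta)$. As $s$ does not depend on~$k$, every term $g$ of~$\Theta$ of level at least $s$ belongs to $\sigma_d(\eta)$, and so $Z(g)\subseteq O_{\sigma_d(\eta)}$. Since $d$ was arbitrary, the ray of~$\Theta$ converges to~$\eta$.

\smallskip

For~(iv), assume that two rays from $r$ converge to~$\eta$. The proof of~(iii) shows that $|\GF_d(\eta)|=2$ for all large~$d$. Take such a $d$ and put $\sigma:=\sigma_d(\eta)$. By Step~2, the two members of $\GF_d(\eta)$ have different levels. So some $U\in S_d(\eta)$ meets a set $D_i^\sigma$ with $i\ge1$. As $\diam U\le m_{t_0^\sigma}$, we obtain $\eta\in B_\sigma$ from~\eqref{eq_layer}. Thus $\eta$ lies in $B_\sigma$ for infinitely many nodes~$\sigma$. By $(**)$ we have $\sum_\sigma\mu(B_\sigma)<\infty$, and (iv) follows from the Borel--Cantelli lemma.
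\end{proof}

It remains to see that one ray to each boundary point cannot always be achieved. The following argument is modelled on \cite[Example~5.5]{Hamann}, which treats a graph whose boundary is an interval. It rests on the limit sets of cones being closed. Since we allow trees that are not tame, we derive this from planarity.

\begin{Exam}\label{ex_planar}
Let $G$ be the $1$-skeleton of the tiling of the Poincar\'e disc by regular octagons with eight at each vertex. This is a Cayley graph of the fundamental group of the closed orientable surface of genus two. It is hyperbolic, $\rand G$ is the unit circle~$S^1$, and convergence to a boundary point is Euclidean convergence.

Suppose that $T$ is a spanning tree of~$G$ in which all rays converge and in which each point of~$S^1$ is the limit of exactly one ray from~$r$. For a vertex~$v$, let $J(v)$ be the set of limits of the rays from $r$ through~$v$. Two distinct points of $J(v)$ are joined by a double ray of~$T$ within $T(v)$, and two distinct points of $S^1\setminus J(v)$ are joined by one that avoids~$T(v)$. The closures of these double rays are disjoint arcs in the closed disc, so the two pairs of points do not alternate on~$S^1$. Hence $J(v)$ is connected or empty.

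We show that $J(v)$ is closed. Otherwise take $\eta\in\overline{J(v)}\setminus J(v)$ and identify $S^1\setminus\{\eta\}$ with $(0,1)$ in such a way that $J(v)$ is an interval with infimum~$0$. As $J(v)$ is the union of the sets $J(w)$ over the finitely many children $w$ of~$v$, one of these is again an interval with infimum~$0$. Continuing, we find a ray $v=v_0,v_1,\ldots$ along which all $J(v_i)$ have this property. Its limit $y$ lies in every $J(v_i)$, and so $(0,y]\subseteq J(v_i)$ for all~$i$. The unique ray from $r$ to $y/2$ therefore contains all~$v_i$ and converges to~$y$, which is absurd.

Finally, take a height at which two rays from $r$ differ. The sets $J(v)$ for the vertices $v$ of this height are finitely many disjoint closed sets that cover~$S^1$, and at least two of them are non-empty. This contradicts the connectedness of~$S^1$.
\end{Exam}

\end{document}
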